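\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ab}[1]{\mathbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\lea}{\le_{\mathrm{E}}}

\title{On finite relatedness and iterated forks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aichinger, Mayr, and
McKenzie that every finite algebra with few subpowers is finitely related.
In particular, a clone on a finite set that contains a Malcev or an edge
operation is determined by a single relation. The proof works directly with
an arbitrary cube operation. One lemma on iterated forks replaces both the
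construction of an edge term and the representation theory of subpowers.
\end{abstract}

\maketitle

\section{Introduction}

The term functions of a finite algebra are exactly the functions that preserve
all subalgebras of its finite powers. The algebra is \emph{finitely related}
if finitely many of these subalgebras suffice. A finite set carries only
countably many finitely related clones. In contrast, the number of all clones,
countable on two elements by E.~Post \cite{Po}, is uncountable on three or
more elements by J.~Janov and A.~Mu\v{c}nik \cite{JM}.

A finite algebra $\ab{A}$ has \emph{few subpowers} if the number of subalgebras
of $\ab{A}^n$ is at most $2^{q(n)}$ for some polynomial $q$. Finite groups,
rings, quasigroups, and lattices are examples. J.~Berman, P.~Idziak,
P.~Markovi\'c, R.~McKenzie, M.~Valeriote, and R.~Willard \cite{BI} showed that
this property is equivalent to having a cube term, and also to having an edge
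term. Extending a result of E.~Aichinger \cite{Ai} on Malcev clones with
constants, Aichinger, P.~Mayr, and McKenzie \cite{AMM} proved that all these
algebras are finitely related. Thus a finite set supports at most countably
many Malcev clones.

Together with the results that it quotes, their proof has four steps.
\begin{enumerate}
\item A counting argument produces a cube term \cite{BI}.
\item The cube term is transformed into an edge term \cite{BI}.
\item Three auxiliary terms are built from the edge term. A double induction
then shows that a subpower is generated by witnesses for its forks and for its
small projections \cite[Lemma~2.13, Corollary~3.9]{BI}.
\item A well partial order on words reduces the forks of a clone to those of
bounded arity. The small projections are treated separately \cite{AMM}.
\end{enumerate}
The later accounts known to us, \cite{AM16} and \cite[Section~2.5]{Br}, also
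pass through edge terms and the representation theorem. There are variants of
step~(3) in \cite{AM15,BMS}; these use the parallelogram terms of
\cite{KS}. Step~(4) has been simplified by deriving its order theory from
Higman's Theorem \cite{AA}.

In this paper we dispense with steps (2) and (3), and with the small
projections in (4). The tuples at which a set forks form a new set, whose forks
can be taken again. We show that, in the presence of a $k$-cube operation,
fewer than $k$ iterations distinguish a nonempty subpower from every larger
set (Lemma~\ref{lem:forks}). The proof is a single induction that uses each
cube identity once. Iterated forks are encoded by words over $A^d$ instead of
$A$, which makes no difference to the order theory.
Theorem~\ref{thm:relations} then follows in a few lines.

The new ingredient is Lemma~\ref{lem:forks}. Forks themselves go back to the
Malcev algorithm of A.~Bulatov and V.~Dalmau \cite{BD}, and their combination
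with the lexicographic order and a Higman-type order is due to
\cite{Ai,AMM}. We include proofs of what we retain from steps (1) and (4), so
no result is used by citation.

\section{Algebras and Clones} \label{sec:ac}

Throughout, $A$ is a finite nonempty set and $\N=\{1,2,\ldots\}$. A
\emph{clone} on $A$ is a set $C$ of operations of positive arity that contains
the projections and is closed under composition. Its $n$-ary members form a
set $C^{[n]} \subseteq A^{A^n}$, which we also regard as a relation of arity
$|A|^n$. Operations act on tuples coordinatewise. An operation \emph{preserves}
a relation $R$ if $R$ is closed under it, and $\Pol(R)$ is the clone of all
such operations. Clearly $C \subseteq \Pol(C^{[n]})$ for every $n$.

\begin{de}
Let $k \ge 2$. An operation $t\colon A^N \to A$ is a \emph{$k$-cube operation}
if there are sets $Y_1,\ldots,Y_k$ with union $\{1,\ldots,N\}$ such that for
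all $i \le k$ and $a,b \in A$,
\begin{equation} \label{eq:cube}
 t(c_1,\ldots,c_N) = a, \quad \text{where } c_j = b \text{ for } j \in Y_i
 \text{ and } c_j = a \text{ for } j \notin Y_i.
\end{equation}
\end{de}

Taking $a=b$, we see that $t$ is idempotent. A \emph{$k$-edge operation} is
the special case
\[
 N = k+1, \quad Y_1 = \{1,2\}, \quad Y_2 = \{1,3\}, \quad
 Y_i = \{i+1\} \text{ for } 3 \le i \le k.
\]
Malcev operations are the case $N=3$, $Y_1 = \{1,2\}$, $Y_2 = \{2,3\}$, and
near unanimity operations are the case $N=k\ge 3$, $Y_i = \{i\}$.

\section{Preliminaries from order theory} \label{sec:order}

Let $\Sigma^+$ be the set of nonempty words over a finite alphabet $\Sigma$,
and let $|w|$ denote the length of $w$. A position of a word is a
\emph{repeat} if its letter also occurs at an earlier position. We write
$v \lea w$ if $v$ can be obtained from $w$ by successively deleting zero or
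more repeats. This is the partial order of \cite[Definition~3.1]{AMM}.

The following variant of Higman's Theorem \cite{Hi} is
\cite[Lemma~3.2]{AMM}. We use the minimal bad sequences of
C.~Nash-Williams \cite{Na}, in the manner of S.~Sam and A.~Snowden
\cite[Proposition~8.2.1]{SS}.

\begin{lem} \label{lem:wpo}
Every subset of $\Sigma^+$ has only finitely many minimal elements with
respect to $\lea$.
\end{lem}

\emph{Proof:}
Call an infinite sequence $w_1,w_2,\ldots$ \emph{bad} if there are no $i<j$
with $w_i \lea w_j$. Infinitely many minimal elements would give a bad
sequence. So suppose that one exists, and choose $w_1,w_2,\ldots$ in turn, each
$w_i$ as short as possible such that $w_1,\ldots,w_i$ begins a bad sequence.
The resulting sequence is bad. Its words are distinct, so all but finitely
many contain a repeat. Write these as $w_i = u_ic_iz_i$, where $c_i$ is the
letter at the last repeat. The letters of the possibly empty word $z_i$ are
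distinct. Hence $(c_i,z_i)$ has the same value $(c,z)$ for infinitely many
indices $i_1<i_2<\cdots$.

By the choice of $w_{i_1}$, the sequence
\[
 w_1,\ldots,w_{i_1-1},\ u_{i_1}z,\ u_{i_2}z,\ \ldots
\]
is not bad. Since $u_jz \lea w_j$ for each selected index $j$, a pair that
shows this cannot involve $w_1,\ldots,w_{i_1-1}$. Thus $u_iz \lea u_jz$ for two
selected indices $i<j$. No position in the suffix $z$ of $u_jz$ is a repeat, so
all deletions take place within $u_j$. The same deletions turn $w_j = u_jcz$
into $w_i = u_icz$, a contradiction.
\qed

\medskip

We fix a linear order on $A$ and order each $A^n$ lexicographically. A word of
length $n$ over the alphabet $A^d$ will be viewed as a $d \times n$ matrix whose
columns are its letters. Its \emph{rows} are then $d$ elements of $A^n$.

\begin{lem}[cf.\ {\cite[Lemma~3.4]{AMM}}] \label{lem:lex}
Let $v \lea w$ be words over $A^d$ of lengths $l$ and $n$. Then there is a
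strictly increasing map $\iota\colon A^l \to A^n$ whose components are
projections and which sends each row of $v$ to the corresponding row of $w$.
\end{lem}

\emph{Proof:}
Such maps can be composed, so we may assume that $v$ arises by deleting
column $j$ of $w$, and that this column equals column $i<j$. Put
\[
 \iota(y_1,\ldots,y_{n-1}) := (y_1,\ldots,y_{j-1},y_i,y_j,\ldots,y_{n-1}).
\]
This map restores the rows of $w$. It is strictly increasing because two
tuples in its image cannot differ for the first time at the inserted position.
\qed

\section{Algebras with cube term} \label{sec:cube}

We begin with the counting step, which comes from \cite{BI}. It is not needed
for clones that are given with an edge operation.

\begin{lem} \label{lem:count}
A finite algebra $\ab{A}$ with few subpowers has a $k$-cube term operation for
some $k \ge 2$.
\end{lem}

\emph{Proof:}
Let $e_1,e_2 \in A^{A^2}$ be the binary projections. For
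$S \subseteq \{1,\ldots,k\}$, let $v_S \in (A^{A^2})^k$ have the entry $e_2$ at
the places in $S$ and $e_1$ elsewhere. If none of these $2^k$ tuples is
generated by the others, then their nonempty subsets generate $2^{2^k}-1$
distinct subalgebras of $\ab{A}^{k|A|^2}$. For large $k$ this is impossible.
Hence $v_S = t(v_{S_1},\ldots,v_{S_N})$ for some term operation $t$ and sets
$S_1,\ldots,S_N$ different from $S$. Let $Y_i$ consist of those $j$ for which
$i$ lies in exactly one of $S$ and $S_j$. The sets $Y_i$ cover
$\{1,\ldots,N\}$, and the $i$-th entry of our equation is the
identity~\eqref{eq:cube}.
\qed

\begin{de}
Let $I$ be a finite linearly ordered set. A \emph{fork} is a triple
$\sigma = (x,a,b) \in I \times A \times A$. For $H \subseteq A^I$, let
$H^\sigma$ be the set of all $h \in A^I$ for which there are
\emph{witnesses} $h',h'' \in H$ with
\[
 h'(y) = h''(y) = h(y) \text{ for all } y<x, \qquad
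 h'(x) = a, \qquad h''(x) = b.
\]
We say that $H$ \emph{realizes} a sequence $\sigma_1,\ldots,\sigma_d$ of forks
if $(\cdots(H^{\sigma_1})^{\sigma_2}\cdots)^{\sigma_d}$ is nonempty.
\end{de}

Note that $H \subseteq K$ implies $H^\sigma \subseteq K^\sigma$. For an
example, take $F = \{00,01,10\}$, which is closed under the majority
operation. Like $\{0,1\}^2$, it realizes every single fork. But
$F^{(2,1,0)} = \{00,01\}$, so of the two sets only $\{0,1\}^2$ realizes the
sequence $(2,1,0),(1,1,0)$.

\begin{lem} \label{lem:forks}
Let $F \subseteq A^I$ be nonempty and closed under a $k$-cube operation $t$,
and let $f \in A^I \setminus F$. Then there is a sequence of $d$ forks,
$1 \le d < k$, that is realized by $F \cup \{f\}$ but not by $F$.
\end{lem}

\emph{Proof:}
Starting from $F_0 := F$, we construct sets $F_d$ that do not contain $f$. If
$F_{d-1}$ is nonempty, choose $g_d \in F_{d-1}$ such that the first point $x_d$
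at which $g_d$ differs from $f$ is as large as possible. Put
\[
 \sigma_d := (x_d, f(x_d), g_d(x_d)), \qquad F_d := (F_{d-1})^{\sigma_d}.
\]
No member of $F_{d-1}$ agrees with $f$ at all points up to and including $x_d$,
so $f \notin F_d$. On the other hand, the witnesses $f,g_d$ show that
$F_d \cup \{f\} \subseteq (F_{d-1} \cup \{f\})^{\sigma_d}$. Hence
$F \cup \{f\}$ realizes $\sigma_1,\ldots,\sigma_d$, and it remains to prove
that $F_d = \emptyset$ for some $d<k$.

Suppose not. Then $F_0,\ldots,F_k$ are all defined. We prove the following for
$d = 0,\ldots,k$.
\begin{equation} \label{eq:claim}
\begin{gathered}
 \text{If } h_1,\ldots,h_N \in F_d \cup \{f\} \text{ and }
 \{ j \mid h_j = f \} \subseteq Y_1 \cup \cdots \cup Y_d, \\
 \text{then } t(h_1,\ldots,h_N) \in F_d.
\end{gathered}
\end{equation}
For $d=0$, this says that $F$ is closed under $t$. Let $d \ge 1$, and write
$\sigma_d = (x,a,b)$. If $h_j \in F_d$, choose witnesses
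$h_j',h_j'' \in F_{d-1}$ for it. If $h_j = f$, put $h_j' := f$ and
$h_j'' := g_d$. Let $u_j := h_j''$ for $j \in Y_d$ and $u_j := h_j'$ for
$j \notin Y_d$, and consider
\[
 h' := t(u_1,\ldots,u_N), \qquad h'' := t(h_1'',\ldots,h_N'').
\]
All $h_j''$ lie in $F_{d-1}$. So do all $u_j$, except that $u_j = f$ when
$h_j = f$ and $j \notin Y_d$; such $j$ belong to
$Y_1 \cup \cdots \cup Y_{d-1}$. Thus $h',h'' \in F_{d-1}$ by the induction
hypothesis. Both agree with $t(h_1,\ldots,h_N)$ below $x$. Moreover $h'(x) = a$
by the $d$-th cube identity, and $h''(x) = b$ by idempotence. Hence they
witness $t(h_1,\ldots,h_N) \in F_d$, which proves~\eqref{eq:claim}.

Since $Y_1,\ldots,Y_k$ cover $\{1,\ldots,N\}$, the case $d=k$ gives
$f = t(f,\ldots,f) \in F_k$, a contradiction.
\qed

\section{Encoding clones} \label{sec:enc}

Let $p = ((a_1,b_1),\ldots,(a_d,b_d)) \in (A^2)^d$. A word $w$ over $A^d$ with
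rows $x_1,\ldots,x_d \in A^n$ determines the sequence of forks
\[
 \sigma(w,p) := \bigl( (x_1,a_1,b_1),\ldots,(x_d,a_d,b_d) \bigr)
\]
over the ordered set $I = A^n$. For a clone $C$ on $A$, we put
\[
 \lambda(C,p) := \{ w \in (A^d)^+ \mid
 C^{[|w|]} \text{ does not realize } \sigma(w,p) \}.
\]
For $d=1$, these are the sets of \cite[Section~5]{AMM}, and the next lemma
corresponds to \cite[Lemma~5.1]{AMM}.

\begin{lem} \label{lem:transfer}
Let $C$ be a clone on $A$, let $f$ be an $n$-ary operation that preserves
$C^{[m]}$, and let $p \in (A^2)^d$. Let $v \lea w$ be words over $A^d$ with
$|v| = l \le m$ and $|w| = n$. If $C^{[n]} \cup \{f\}$ realizes $\sigma(w,p)$,
then $C^{[l]}$ realizes $\sigma(v,p)$.
\end{lem}

\emph{Proof:}
Take $\iota\colon A^l \to A^n$ from Lemma~\ref{lem:lex}. For
$H \subseteq A^{A^n}$, write $H\iota := \{ h \circ \iota \mid h \in H \}$.
Applying $f$ to $m$-ary projections gives a member of $C$, and $f \circ \iota$
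arises from such a member by removing $m-l$ dummy variables. Hence
\[
 (C^{[n]} \cup \{f\})\iota \subseteq C^{[l]}.
\]
Now $\iota$ maps the points below $x$ to points below $\iota(x)$, so witnesses
remain witnesses when composed with $\iota$. That is,
\[
 H\iota \subseteq K \quad \text{implies} \quad
 H^{(\iota(x),a,b)}\iota \subseteq K^{(x,a,b)}.
\]
The result follows by applying this to the $d$ rows $x$ of $v$ in turn.
\qed

\section{Relations} \label{sec:rels}

\begin{thm} \label{thm:relations}
Let $C$ be a clone on a finite set $A$ that contains a $k$-cube operation, for
instance a $k$-edge operation. Then some $m \in \N$ bounds the lengths of the
minimal words of all sets $\lambda(C,p)$ with $p \in (A^2)^d$ and
$1 \le d < k$. For every such $m$, we have $C = \Pol(C^{[m]})$.
\end{thm}

\emph{Proof:}
There are finitely many $p$, so $m$ exists by Lemma~\ref{lem:wpo}. Suppose that
an $n$-ary operation $f \notin C$ preserves $C^{[m]}$. By
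Lemma~\ref{lem:forks}, some sequence of fewer than $k$ forks is realized by
$C^{[n]} \cup \{f\}$ but not by $C^{[n]}$. Write it as $\sigma(w,p)$. Then
$w \in \lambda(C,p)$, so there is a minimal word $v$ of $\lambda(C,p)$ with
$v \lea w$. Since $|v| \le m$, Lemma~\ref{lem:transfer} shows that $C^{[|v|]}$
realizes $\sigma(v,p)$. This contradicts $v \in \lambda(C,p)$.
\qed

\medskip

We obtain Theorem~6.2 and Corollary~6.3 of \cite{AMM}.

\begin{cor} \label{cor:countable}
Let $A$ be a finite set, and let $k \ge 2$.
\begin{enumerate}
\item If a clone on $A$ contains an edge operation, or is the clone of term
operations of an algebra with few subpowers, then it equals $\Pol(R)$ for a
single finitary relation $R$.
\item There are at most countably many such clones on $A$.
\item The clones on $A$ with a $k$-edge operation satisfy the descending chain
condition.
\end{enumerate}
\end{cor}

\emph{Proof:}
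Theorem~\ref{thm:relations} and Lemma~\ref{lem:count} give (1). This implies
(2), as $A$ has only countably many finitary relations. For (3), let
$C_1 \supseteq C_2 \supseteq \cdots$ be such clones, with intersection $C$. For
each $n$, the finite sets $C_i^{[n]}$ are eventually equal to $C^{[n]}$. Taking
$n = k+1$, we find a $k$-edge operation in $C$. So $C = \Pol(C^{[m]})$ for some
$m$, and $C_i \subseteq \Pol(C_i^{[m]}) = C$ for all large $i$.
\qed

\section{Concluding remarks}

Lemma~\ref{lem:forks} also gives the converse of Lemma~\ref{lem:count}, with
the bound known from \cite{BI}. If $\ab{A}$ has a $k$-cube term, then each step
in a strictly increasing chain of subalgebras of $\ab{A}^n$ realizes a new
sequence of fewer than $k$ forks. There are $O(n^{k-1})$ such sequences. Hence
every subalgebra has $O(n^{k-1})$ generators, and there are $2^{O(n^k)}$
subalgebras.

As in \cite{AMM}, the proof gives no algorithm for finding $m$. For edge
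operations, \cite[Theorem~6.1]{AMM} names a different set of defining
relations: its constant comes from the case $d=1$ alone, and the subuniverses
of the $(k-1)$-st power are added. This form is not needed for any result
above. For completeness, we recover it by a short calculation, condensed from
the proof of the representation theorem in \cite{BI}.

\begin{pro}
Let $C$ be a clone on $A$ with a $k$-edge operation $t$, and let $m \in \N$
bound the lengths of the minimal words of all $\lambda(C,p)$ with $p \in A^2$.
Then $C$ contains every operation that preserves $C^{[m]}$ and all subuniverses
of $\langle A,C \rangle^{k-1}$.
\end{pro}

\emph{Proof:}
Let $f$ be such an operation, of arity $n$, and suppose
$f \notin F := C^{[n]}$. Choose $g \in F$ whose first difference $x$ from $f$ is
as large as possible, and put $a := f(x)$, $b := g(x)$. Then $F \cup \{f\}$
realizes $(x,a,b)$. By the argument for Theorem~\ref{thm:relations} with $d=1$,
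so does $F$. Let $r,s \in F$ agree below $x$, with $r(x) = a$ and $s(x) = b$.

Let $T$ be a minimal set of points below $x$ such that no member of $F$ agrees
with $f$ on $T \cup \{x\}$. The restriction of $F$ to any $k-1$ or fewer points
is preserved by $f$ and contains the restrictions of the projections, so it
contains the restriction of $f$. Hence $T$ contains distinct points
$y_1,\ldots,y_{k-1}$. By minimality, there are $g_i \in F$ that agree with $f$
on $(T \cup \{x\}) \setminus \{y_i\}$. Put $c := f(y_1)$,
$\beta := t(b,b,a,b,\ldots,b)$, and $\gamma := t(c,c,g_1(y_1),c,\ldots,c)$. By
the edge identities, the following members of $F$ agree with $f$ on
$T \setminus \{y_1\}$ and have the indicated values:
\[
\begin{array}{l|cc}
 & x & y_1 \\ \hline
 h_1 := t(g,g,g_1,g,\ldots,g) & \beta & \gamma \\
 h_2 := t(s,g,r,g,\ldots,g) & \beta & c \\
 h_3 := t(g,g,g_1,g_2,\ldots,g_{k-1}) & a & \gamma
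\end{array}
\]
Therefore $t(h_1,h_2,h_3,g_2,\ldots,g_{k-1}) \in F$ agrees with $f$ on
$T \cup \{x\}$, a contradiction.
\qed

\end{document}
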